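\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\wC}{\widetilde{C}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\me}[3]{\langle #1|\,#2\,|#3\rangle}

\title[Hall-Littlewood positivity in every rank and spin]{Hall-Littlewood positivity for stochastic vertex models of every rank and spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

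\begin{abstract}
Matveev proved that Hall-Littlewood polynomials, evaluated at the transfer operators of the stochastic six-vertex model, have non-negative matrix elements. We show that a colored higher spin vertex model has this property if and only if it is stochastic, and we find all normalizations for which the property holds. We also show that the six-vertex operators do not lift to a positive $t$-deformation of the plactic action on tableaux.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Positivity for transfer operators}
Our central results are theorems \ref{main} and \ref{classification}. They concern the following situation. Let $T_1,T_2,\ldots$ be commuting matrices. One can evaluate a symmetric function at them by writing it as a polynomial in the one-row Hall-Littlewood functions $g_k$ and replacing $g_k$ by $T_k$. For example, the Hall-Littlewood function $Q_{(1,1)}$ becomes $T_1^2-(1-t)T_2$. Such an expression can have negative entries even if no $T_k$ does. Matveev found a family for which this never happens.

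\begin{theorem}[{\cite[Theorem 1.6]{M23}}]\label{matveev}
Let $0\le t<1$, and let $T_k$ be the Taylor coefficients of the normalized transfer operator of the stochastic six-vertex model with inhomogeneities $a_1,\ldots,a_n$. Then the value of every Hall-Littlewood polynomial at the $T_k$ is a matrix with entries in $\R_{\ge0}[a_1,\ldots,a_n]$.
\end{theorem}

The six-vertex model is the smallest member of a hierarchy in which the number of colors is arbitrary and each column has its own spin, possibly analytically continued. We determine exactly which members of this hierarchy are Hall-Littlewood positive. The proof does not use theorem \ref{matveev}.

\subsection{Hall-Littlewood symmetric functions}
Throughout the paper $0\le t<1$ and $0^0=1$. Let $\Lambda$ be the algebra of symmetric functions over $\R$. Let $P_\la$ and $Q_\la$ be the Hall-Littlewood functions, which differ by a positive factor. Put $g_k=Q_{(k)}$ and $g(x)=1+\sum_{k\ge1}g_kx^k$. The $g_k$ generate $\Lambda$ freely. Set
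\[
D=\prod_{1\le k<l\le m}\frac{1-x_l/x_k}{1-tx_l/x_k},
\]
with each factor expanded in powers of $x_l/x_k$. By \cite[III, (4.4) and (2.15)]{Mac95},
\begin{equation}\label{cauchy}
g(x_1)\cdots g(x_m)=\sum_{\ell(\la)\le m}P_\la(x_1,\ldots,x_m)\,Q_\la,
\qquad
Q_\la=[x^\la]\,D\,g(x_1)\cdots g(x_m),
\end{equation}
where $m\ge\ell(\la)$ in the second formula and $[x^\la]$ extracts a coefficient.

\subsection{Colored higher spin vertex models}\label{models}
Fix $N\ge2$. A horizontal edge carries a \emph{color} from $\{1,\ldots,N\}$. A vertical edge carries a \emph{state} $I\in\Z_{\ge0}^{N-1}$, which counts particles of colors $1,\ldots,N-1$. Color $N$ plays the role of a hole. Write $h_k=I_1+\cdots+I_k$ and $|I|=h_{N-1}$. Let $\mathbf e_1,\ldots,\mathbf e_{N-1}$ be the unit vectors, and let $\mathbf e_N=0$.

A vertex with state $I$ at the bottom, color $i$ on the left and color $j$ on the right has state $I+\mathbf e_i-\mathbf e_j$ at the top. Its weight depends on real parameters $a,b$ and on a variable $x$. It equals
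\begin{equation}\label{weights}
\frac{\eta_{j-1}-\eta_j}{1+bx},\qquad\text{where}\quad
\eta_k=t^{h_k}(ax)^{\mathbf 1_{i\le k}}\quad(0\le k<N),\qquad \eta_N=-bx.
\end{equation}
The sum of these weights over $j$ is $1$. Explicitly, the numerator is
\begin{equation}\label{numerators}
\begin{aligned}
&t^{h_{j-1}}-t^{h_j} &&\text{if } j<i, &\qquad\qquad &(at^{|I|}+b)x &&\text{if } i<j=N,\\
&t^{h_{j-1}}-ax\,t^{h_j} &&\text{if } j=i<N, &&t^{|I|}+bx &&\text{if } i=j=N,\\
&ax\,(t^{h_{j-1}}-t^{h_j}) &&\text{if } i<j<N.
\end{aligned}
\end{equation}
Up to a change of notation these are the $U_t(\widehat{\mathfrak{sl}}_N)$ weights of \cite{KMMO}, \cite{BW}.

A \emph{column} is specified by $a$, $b$ and a \emph{capacity} $J\in\{1,2,\ldots\}\cup\{\infty\}$. Its states are those with $|I|\le J$. If $J<\infty$, we require $b=-t^Ja$. By \eqref{numerators}, every vertex leading out of the set of states has weight zero.

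Call a column \emph{stochastic} if its weights are non-negative for small $x>0$. This happens in exactly three cases, to each of which we attach \emph{natural parameters}.
\begin{enumerate}[(A)]
\item $J<\infty$ and $a\ge0$. The natural parameter is $a$.
\item $J=\infty$ and $a,b\ge0$. The natural parameters are $a$ and $b$.
\item $J=\infty$, $N=2$ and $0<-a\le b$. The natural parameters are $-a$ and $a+b$.
\end{enumerate}
Indeed, in these cases \eqref{numerators} is non-negative when $x>0$ and $ax<1$. For the converse it is enough to look at the weights with $i=1<j$. Taking $j=N$ gives $at^{|I|}+b\ge0$ for all $I$. This means $a\ge0$ if $J<\infty$, and $b\ge0$, $a+b\ge0$ if $J=\infty$. If $N\ge3$, then $I=\mathbf e_2$, $j=2$ gives $a\ge0$.

Case (C) contains the stochastic higher spin six-vertex model of \cite{CP}, \cite{BP} in its usual range $-1<s<0$: take $(a,b,x)=(s,-1/s,1/u)$.

Now place $n$ columns with parameters $(a_l,b_l,J_l)$ from left to right. The transfer operator $T(x)$ acts on finite linear combinations of $n$-tuples of states. Its matrix element $\me{\mathbf K}{T(x)}{\mathbf I}$ is the weight of one row with $\mathbf I=(I^1,\ldots,I^n)$ at the bottom, $\mathbf K$ at the top, color $1$ entering on the left, and any color leaving on the right. With $a^+=\max(a,0)$, put
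\begin{equation}\label{normalization}
\wT(x)=\Big(\prod_{l=1}^n\frac{1+b_lx}{1-a_l^+x}\Big)T(x)=Id+\sum_{k\ge1}T_kx^k.
\end{equation}
The $T_k$ commute for all values of the parameters. This is well known, and is reproved in corollary \ref{RLL}.

\begin{definition}
Let $\Theta$ be the representation of $\Lambda$ with $\Theta(g_k)=T_k$. More generally, for $\phi\in1+x\R[[x]]$ let $\Theta_\phi$ be the representation with $\Theta_\phi(g(x))=\phi(x)\wT(x)$.
\end{definition}

\subsection{Six-vertex model and the plactic action}\label{sixvertex}
The six-vertex model is the case $N=2$, $J_1=\cdots=J_n=1$, with $a_l\geq 0$. A basis vector is then the set $S\subseteq\{1,\ldots,n\}$ of occupied columns, and \eqref{normalization} is the operator of \cite{M23}. Since the weights sum to $1$, the coefficients of $\Theta(f)S$ sum to $f(a_1,\ldots,a_n)$.

For $A\subseteq\{1,\ldots,n\}$ let $u_A$ be the coefficient of $a^A=\prod_{i\in A}a_i$ in $\Theta(e_{|A|})$, where $e_r$ is the elementary symmetric function. At $t=0$ the operator $u_A$ describes how the first column of a semistandard tableau changes when the tableau is multiplied on the left, in the plactic monoid, by the column $A$. In this sense $\Theta$ is a $t$-deformation of the plactic action on first columns, see \cite[Sections 1 and 3]{M23}.

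\subsection{Statement of the main results}

\begin{theorem}\label{main}
Let $N$ and $n$ be arbitrary, and let each column be of one of the types {\rm(A), (B), (C)}. Then for every partition $\la$ each matrix element of $\Theta(P_\la)$ is a polynomial with non-negative coefficients in the natural parameters.
\end{theorem}

In the six-vertex case, positivity and the formula for the sum of coefficients give $\Theta(P_\la)=0$ for $\ell(\la)>n$. So $\Theta$ factors through symmetric polynomials in $n$ variables, as in \cite{M23}, and we recover theorem \ref{matveev}.

\begin{corollary}\label{macdonald}
Theorem \ref{main} remains true with $P_\la$ replaced by the Macdonald function $P_\la(q,t)$, for any $0\le q<1$.
\end{corollary}

Matveev regards theorem \ref{matveev} as a matrix version of the easy half of Kerov's classification of positive specializations, and asks for a matrix version of the hard half \cite[Section 2]{M23}. The next theorem gives one for the whole hierarchy.

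\begin{theorem}\label{classification}
Take any columns with real parameters and any $\phi\in1+x\R[[x]]$. All matrices $\Theta_\phi(P_\la)$ have non-negative entries if and only if every column is stochastic and
\begin{equation}\label{kerovform}
\phi(x)=e^{\gamma x}\prod_{i\ge1}\frac{1-t\alpha_ix}{1-\alpha_ix}\prod_{i\ge1}(1+\beta_ix),
\qquad \alpha_i,\beta_i,\gamma\ge0,\quad\sum_i(\alpha_i+\beta_i)<\infty.
\end{equation}
\end{theorem}

The class of symmetric functions in theorem \ref{main} cannot be enlarged either.

\begin{theorem}\label{optimal}
Let $f\in\Lambda$. The matrix elements of $\Theta(f)$ lie in $\R_{\ge0}[a_1,\ldots,a_n]$ for all $N$, $n$ and $J_1=\cdots=J_n=1$ if and only if $f$ is a non-negative combination of the $P_\la$.
\end{theorem}

One more extension of theorem \ref{matveev} suggests itself: from first columns to whole tableaux. We show that it is false. Let $\mathcal S$ be the linear map sending a tableau to the set of entries of its first column.

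\begin{theorem}\label{nogo}
Let $n\ge3$ and $0<t<1$. On the span of semistandard tableaux with entries at most $n$ there are no operators $U_A$, $A\subseteq\{1,\ldots,n\}$, with non-negative matrix elements such that
\begin{enumerate}[\rm(i)]
\item $U_A$ adds $A$ to the multiset of entries and adds a vertical strip to the shape;
\item $\mathcal S\circ U_A=u_A\circ\mathcal S$;
\item the operators $E_r=\sum_{|A|=r}a^AU_A$ commute with each other for all $a_1,\ldots,a_n$.
\end{enumerate}
\end{theorem}

At $t=0$ plactic multiplication by columns has all of these properties.

The closest earlier result is theorem \ref{matveev}. Distributions in stochastic vertex models with special boundary data were matched with Hall-Littlewood processes, their colored analogues and $q$-Whittaker processes in \cite{BBW}, \cite{BM}, \cite{BW}, \cite{AB}, \cite{OP}. In the two-color case, Gunna, Wheeler and Zinn-Justin \cite{GWZ} give lattice formulas for expansions of related partition functions indexed by straight shapes, and deduce positivity in some degenerations. Du, Jin and Lin \cite{DJL} prove a positive rule for multiplying a non-symmetric Hall-Littlewood polynomial by a symmetric one. We know of no earlier version of theorem \ref{main} that allows more than two colors, or that covers case (C) with arbitrary top and bottom states.

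\subsection{Paper outline}
In section \ref{homs} we deduce theorem \ref{classification} and corollary \ref{macdonald} from theorem \ref{main}. Section \ref{plactic} proves theorem \ref{nogo} and is independent of the other proofs. In section \ref{cone} we construct a cone of vector-valued polynomials and study how the columns of the lattice act on it. Theorems \ref{main} and \ref{optimal} are proved in section \ref{proof}.

\section{Positive representations}\label{homs}

The one-dimensional case of theorem \ref{classification} is the Hall-Littlewood case of Kerov's conjecture, which we use as an input.

\begin{theorem}[Matveev \cite{M19}]\label{kerov}
A homomorphism $\theta:\Lambda\to\R$ satisfies $\theta(P_\la)\ge0$ for all $\la$ if and only if $\theta(g(x))$ has the form \eqref{kerovform}.
\end{theorem}

\begin{proof}[Proof of theorem \ref{classification}]
By \eqref{cauchy},
\[
\sum_\la P_\la(x_1,\ldots,x_m)\Theta_\phi(Q_\la)=\phi(x_1)\cdots\phi(x_m)\sum_\la P_\la(x_1,\ldots,x_m)\Theta(Q_\la).
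\]
If $\phi$ has the form \eqref{kerovform}, then each homogeneous component of $\prod_k\phi(x_k)$ is a limit of non-negative combinations of products of the $g_r$ and $e_r$. The Pieri rules for $g_r$ and $e_r$ have non-negative coefficients \cite[III, (3.2) and (5.7)]{Mac95}. So sufficiency follows from theorem \ref{main}.

Conversely, suppose that all $\Theta_\phi(P_\la)$ are non-negative. Put a state $I$ in one column and leave the other columns empty. For $j>1$, consider the transition that replaces $I$ by $I+\mathbf e_1-\mathbf e_j$ and changes nothing else. At $x=0$ every color passes an empty column with weight $1$. Hence the corresponding entry of $\Theta_\phi(g_1)$ is the numerator \eqref{numerators} for $i=1<j$, divided by $x$. As we saw in subsection \ref{models}, non-negativity of these numbers forces the column to be stochastic.

Next, applying one row increases $I^1_1+\cdots+I^l_1$ by $0$ if color $1$ leaves column $l$, and by $1$ otherwise. The sum of these quantities over $l$ therefore increases strictly, unless all horizontal edges have color $1$. In the latter case $\mathbf I$ does not change. Thus $\Theta_\phi$ is triangular, and $f\mapsto\me{\mathbf I}{\Theta_\phi(f)}{\mathbf I}$ is a homomorphism. It is non-negative on all $P_\la$, and it sends $g(x)$ to
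\[
\phi(x)\prod_{l=1}^n\frac{1-a_lt^{I^l_1}x}{1-a_l^+x}.
\]
Take $I^l_1=0$ when $a_l\ge0$. When $a_l<0$ the column is of type (C), so we may let $I^l_1\to\infty$. In the limit we see that the homomorphism $g(x)\mapsto\phi(x)$ is non-negative on all $P_\la$. Theorem \ref{kerov} finishes the proof.
\end{proof}

Corollary \ref{macdonald} follows from theorem \ref{main} and the next lemma. The lemma is an application of the intertwiner calculus used in \cite{RY}, \cite{Y}, and we claim no novelty for it. A finer, coefficientwise statement for $q=t^k$ is a conjecture of Bhattacharya, see \cite{BDHT}.

\begin{lemma}
For $0\le q,t<1$ the function $P_\la(q,t)$ is a non-negative combination of the $P_\mu=P_\mu(0,t)$.
\end{lemma}

\begin{proof}
By continuity we may assume $q,t>0$. Work in $m\ge|\la|$ variables, let $s_i$ exchange $x_i$ and $x_{i+1}$, and put
\[
\tau_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad \pi_i=\tau_i+1-t=t\tau_i^{-1},\qquad \omega=x_1\tau_1\cdots\tau_{m-1}.
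\]
We use three standard facts, see \cite[Chapters 3 and 5]{Mac03}, \cite{RY}, and \cite{GR} for the $GL_m$ form.
\begin{enumerate}
\item Up to a nonzero scalar, the non-symmetric Macdonald polynomial indexed by $\la$ is obtained from $1$ by applying a sequence of operators, each equal to $\omega$ or to $\tau_i+\frac{1-t}{1-z}$ with $z=q^kt^l$, $k\ge1$, $l\ge0$.
\item The symmetrizer $\mathsf S=\sum_{w\in S_m}\tau_w$ sends this polynomial to a multiple of $P_\la(q,t)$. For a partition $\mu$ it sends $x^\mu$ to a positive multiple of $P_\mu$.
\item The $\pi_i$ and $\omega$ satisfy the relations of the extended affine Hecke algebra, with $\pi_i^2=(1-t)\pi_i+t$. If $w$ is the translation by a partition $\mu$, then the standard basis element $\pi_w$ is a positive multiple of multiplication by $x^\mu$.
\end{enumerate}
We have $\tau_i+\frac{1-t}{1-z}=\pi_i+\frac{(1-t)z}{1-z}$, and the quadratic relation has non-negative coefficients. So the product of the operators in (1) is a nonzero non-negative combination of elements $\pi_w$. Each $w$ that occurs lies in the $S_m$-double coset of the translation by some partition $\mu$. Hence, up to a positive factor, $\pi_w$ is obtained from $x^\mu$ by multiplying on both sides by operators $\pi_i^{\pm1}$. Since $\mathsf S\pi_i=\mathsf S$ and $\pi_i1=1$, the polynomial $\mathsf S\pi_w1$ is a positive multiple of $P_\mu$.

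Thus a multiple of $P_\la(q,t)$ is a nonzero non-negative combination of the $P_\mu$. This multiple is positive, because the coefficient of $P_\la$ in $P_\la(q,t)$ is $1$.
\end{proof}

\section{The plactic action on whole tableaux}\label{plactic}

\subsection{Some six-vertex matrix elements}
We use the notation of subsection \ref{sixvertex}, and write $u_i$, $u_{ij}$ for $u_{\{i\}}$, $u_{\{i,j\}}$. With $z=a_lx$, the weights of $\wT(x)$ in column $l$ are as follows.
\begin{itemize}
\item Color $1$ passes an occupied column, and color $2$ passes an empty one, with weight $\frac{1-tz}{1-z}$.
\item Color $1$ passes an empty column with weight $1$, or fills it with weight $\frac{(1-t)z}{1-z}$.
\item Color $2$ passes an occupied column with weight $t$, or empties it with weight $\frac{1-t}{1-z}$.
\end{itemize}
Since $g_1=(1-t)e_1$, we get $u_iS=S$ for $i\in S$. For $i\notin S$ the operator $u_i$ adds $i$ to $S$. It then removes the $k$-th element larger than $i$ with probability $t^{k-1}(1-t)$, and removes nothing with the remaining probability. In particular,
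\begin{equation}\label{uone}
u_1\{2\}=(1-t)\{1\}+t\{1,2\},\qquad
u_1\{2,3\}=(1-t)\{1,3\}+t(1-t)\{1,2\}+t^2\{1,2,3\}.
\end{equation}

\begin{lemma}\label{values}
Let $p_{ij}(S)$ be the coefficient of $\{1,2,3\}$ in $u_{ij}S$. Then
\[
p_{12}(\{2\})=0,\qquad p_{13}(\{2\})=p_{12}(\{2,3\})=p_{13}(\{2,3\})=t,\qquad p_{23}(\{1,2\})=1.
\]
\end{lemma}

\begin{proof}
From $g_2=(1-t)(e_1^2-(1+t)e_2)$ we get
\[
(1+t)u_{ij}=u_iu_j+u_ju_i-(1-t)^{-1}[a_ia_j]T_2.
\]
In the five cases listed, $u_iu_j+u_ju_i$ contributes $0$, $t+t^2$, $t+t^2$, $t+t^2$ and $2$. A single row cannot take $\{2\}$ to $\{1,2,3\}$. The weight of the row taking $\{2,3\}$ to $\{1,2,3\}$ does not involve $a_2$ or $a_3$. So $T_2$ contributes only in the last case, where the relevant entry of $[a_2a_3]T_2$ is $(1-t)^2$.
\end{proof}

\subsection{The obstruction}
We write a tableau by listing its rows, separated by slashes.

\begin{proof}[Proof of theorem \ref{nogo}]
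Suppose the $U_A$ exist. There are exactly two tableaux with entries $1,2,2,3,3$ and first column $\{1,2,3\}$, namely
\[
X=\mathsf{123/2/3},\qquad Y=\mathsf{12/23/3}.
\]
For an operator $U$ put $\Phi(U)=\me{Y}{U}{\mathsf{23}}+\me{X}{U}{\mathsf{2/3}}$. The coefficient of $a_1a_2a_3$ in $E_2E_1=E_1E_2$ gives
\begin{equation}\label{commutator}
\Phi(U_{23}U_1+U_{13}U_2+U_{12}U_3)=\Phi(U_1U_{23}+U_2U_{13}+U_3U_{12}).
\end{equation}

\emph{The left side is at least $t+t(1-t)$.} By (i) and (ii), $U_3$ sends both $\mathsf{23}$ and $\mathsf{2/3}$ to $\mathsf{23/3}$. So $\Phi(U_{12}U_3)=p_{12}(\{2,3\})=t$. The only tableau with entries $1,2,3$ and first column $\{1,2\}$ is $\mathsf{13/2}$. By \eqref{uone} and non-negativity,
\[
\Phi(U_{23}U_1)\ge t\me{Y}{U_{23}}{\mathsf{13/2}}+t(1-t)\me{X}{U_{23}}{\mathsf{13/2}}\ge t(1-t)\,p_{23}(\{1,2\})=t(1-t).
\]
The remaining term is non-negative.

\emph{The right side equals $t$.} Consider the intermediate tableau in a nonzero term. Its shape either lies inside $(2,2,1)$ and is obtained from $(2)$ by adding a vertical strip of size two, or lies inside $(3,1,1)$ and is obtained in this way from $(1,1)$. In both cases the shape is $(2,1,1)$. So the intermediate tableau is $M_2=\mathsf{12/2/3}$, produced by $U_{12}$, or $M_3=\mathsf{13/2/3}$, produced by $U_{13}$. Each of them is determined by its entries and its first column. By lemma \ref{values} the right side of \eqref{commutator} is
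\[
t\me{Y}{U_2}{M_3}+t\me{X}{U_2}{M_3}+t\me{X}{U_3}{M_2}=t+t\me{X}{U_3}{M_2}.
\]
By (i), $U_{123}$ sends the one-box tableau $\mathsf 2$ to a multiple of $M_2$. The multiple is $1$, because the coefficients of $u_{123}\{2\}$ sum to $1$. The coefficient of $a_1a_2a_3^2$ in $E_1E_3=E_3E_1$ shows that $U_3$ commutes with $U_{123}$. Hence
\[
U_3M_2=U_{123}U_3(\mathsf 2)=U_{123}(\mathsf{2/3}).
\]
Since $(3,1,1)/(1,1)$ is not a vertical strip, $\me{X}{U_3}{M_2}=0$.

So \eqref{commutator} implies $t(1-t)\le0$, a contradiction.
\end{proof}

\begin{remark}
The vertical strip condition is automatic for a lift that deforms the plactic Schur polynomials. Namely, suppose that $P_\la$, evaluated at the $E_r$, sends the empty tableau to a combination of all tableaux of shape $\la$ with positive coefficients. Then the condition follows from the Pieri rule and the absence of cancellations. Theorem \ref{nogo} does not conflict with the randomized insertion of \cite{BM}, where commutativity is not required.
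\end{remark}

\section{A cone preserved by the columns}\label{cone}

\subsection{Towards the proof of theorem \ref{main}}
By \eqref{cauchy}, a matrix element of $\Theta(Q_\la)$ is a coefficient of $D$ times a partition function with $m$ rows. We build this partition function one column at a time. The plan is to show that the analogous coefficient is non-negative separately for each word of colors leaving on the right.

Number the rows $1,\ldots,m$ from the bottom, and give row $k$ the variable $x_k$. Let $W$ be the span of words of length $m$ in the alphabet $\{0,1,\ldots,N+1\}$. The two extra letters are needed only in subsection \ref{extra}. An operator defined on words in a smaller alphabet is extended to $W$ by zero.

For words $w,w'$ in $\{1,\ldots,N\}$ let $\me{w'}{C^{a,b}_{I\to K}}{w}$ be the weight of one column with $I$ at the bottom, $K$ at the top, $w$ on the left and $w'$ on the right. Put
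\[
\wC^{a,b}_{I\to K}=\Big(\prod_{k=1}^m\frac{1+bx_k}{1-a^+x_k}\Big)C^{a,b}_{I\to K}.
\]
If $\Sigma:W\to\R$ is the sum of coordinates, then
\begin{equation}\label{bycolumns}
\me{\mathbf K}{\wT(x_m)\cdots\wT(x_1)}{\mathbf I}=\Sigma\;\wC^{a_n,b_n}_{I^n\to K^n}\cdots\wC^{a_1,b_1}_{I^1\to K^1}(11\cdots1).
\end{equation}

Define an operator on two-letter words by
\[
\sigma(cd)=\begin{cases}(dc),& c\ge d,\\ t\,(dc)+(1-t)\,(cd),& c<d,\end{cases}
\]
and let $\sigma_k$ be $\sigma$ acting in positions $k,k+1$. This is the usual stochastic action of the Hecke algebra: the braid relations hold and $\sigma_k^2=(1-t)\sigma_k+t$. Put
\[
\bs_k=\sigma_k-(1-t),\qquad B_k=x_k\sigma_k-x_{k+1}\bs_k,
\]
so that $\sigma_k\bs_k=t$. Let $s_k$ exchange the variables $x_k,x_{k+1}$ and leave words unchanged.

\begin{definition}
A vector $F\in W[[x_1,\ldots,x_m]]$ is \emph{exchangeable}, and an operator $C\in\mathrm{End}(W)[[x_1,\ldots,x_m]]$ is an \emph{intertwiner}, if for all $k$, respectively,
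\[
B_kF=(x_k-tx_{k+1})\,s_kF,\qquad B_kC=(s_kC)B_k.
\]
For a polynomial $F$ and $\nu\in\Z^m$ put $F_\nu=[x^\nu]DF\in W$. An exchangeable polynomial $F$ is \emph{positive} if $F_\la$ has non-negative coordinates for every partition $\la$ with at most $m$ parts. A polynomial intertwiner is \emph{positive} if it maps positive vectors to positive vectors.
\end{definition}

Exchange relations of this kind are standard, see \cite{CGW}, \cite{BW}. We record some immediate properties. Intertwiners preserve exchangeability. Positive intertwiners are closed under products, non-negative combinations, and limits of bounded degree. The constant vector $(11\cdots1)$ is positive. Finally, $\Sigma B_k=(x_k-tx_{k+1})\Sigma$, so $\Sigma F$ is symmetric whenever $F$ is exchangeable.

The next lemma is a vector form of the straightening rule \cite[III.2, Example 2]{Mac95}.

\begin{lemma}\label{straight}
Let $F$ be an exchangeable polynomial and let $\nu\in\Z^m$.
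\begin{enumerate}[\rm(a)]
\item If $\nu_{k+1}=\nu_k+1$, then $F_\nu=\bs_kF_{s_k\nu}$.
\item If $\nu_{k+1}=\nu_k$, then $\sigma_kF_\nu=F_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transposition $s_k$ permutes the factors of $D$ other than the one indexed by $(k,k+1)$. So the formal sum $(x_k-tx_{k+1})D$ changes sign under $s_k$, and
\[
B_k\,DF=-s_k\big((x_k-tx_{k+1})DF\big).
\]
Compare coefficients. Showing only the entries in positions $k,k+1$ and dropping the index $k$, we get
\begin{equation}\label{coeffs}
\sigma F_{i-1,j}-\bs F_{i,j-1}=-F_{j-1,i}+tF_{j,i-1}.
\end{equation}
For $i=j=r+1$ this reads $(1+\sigma)F_{r,r+1}=(\bs+t)F_{r+1,r}=(1+\sigma)\bs F_{r+1,r}$. The eigenvalues of $1+\sigma$ are $2$ and $1-t$, so (a) follows.

Put $v=F_{r-1,r+1}-\bs F_{r+1,r-1}$. For $(i,j)=(r+1,r)$ and $(i,j)=(r,r+1)$ equation \eqref{coeffs} becomes
\[
v=(t-\sigma)F_{r,r},\qquad \sigma v=(\bs-1)F_{r,r}.
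\]
Since $\sigma(t-\sigma)-\bs+1=2(1-t)(1-\sigma)$, we obtain (b).
\end{proof}

The matrix $\bs_k$ has negative entries. We remove them by averaging. Let $S_\mu\subseteq S_m$ be the stabilizer of a partition $\mu$, let $L$ be the length of its longest element, and put
\[
\Pi_\mu=\frac{\sum_{w\in S_\mu}t^{L-\ell(w)}\sigma_w}{\sum_{w\in S_\mu}t^{L-\ell(w)}}.
\]
This matrix has non-negative entries. It fixes every vector fixed by all $\sigma_k$ with $s_k\in S_\mu$. For such $k$, pairing $w$ with $ws_k$ and using $(t+\sigma_k)\sigma_k=t+\sigma_k$ gives $\Pi_\mu\sigma_k=\Pi_\mu$. Hence
\begin{equation}\label{absorb}
\Pi_\mu\bs_k=t\,\Pi_\mu\qquad\text{if }\mu_k=\mu_{k+1}.
\end{equation}

\begin{proposition}\label{pieri}
Let $C=\sum_{\eps\in\{0,1\}^m}x^\eps C_\eps$ be an intertwiner of degree at most one in each variable. For every exchangeable polynomial $F$ and every partition $\mu$ with at most $m$ parts,
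\begin{equation}\label{pierirule}
(CF)_\mu=\sum_{\la}\ \prod_{i\ge1}\binom{\mu_i'-\mu_{i+1}'}{\mu_i'-\la_i'}_{\!t}\ \Pi_\mu\,C_{\mu-\la}\,F_\la .
\end{equation}
The sum is over partitions $\la$ such that $\mu/\la$ is a vertical strip. In particular, if all $C_\eps$ have non-negative entries, then $C$ is positive.
\end{proposition}

\begin{proof}
The vector $CF$ is exchangeable. By lemma \ref{straight}(b),
\[
(CF)_\mu=\Pi_\mu(CF)_\mu=\sum_\eps\Pi_\mu C_\eps F_{\mu-\eps}.
\]
Suppose that $\mu_k=\mu_{k+1}$ and $(\eps_k,\eps_{k+1})=(1,0)$, and let $\eps'=s_k\eps$. The terms of $B_kC=(s_kC)B_k$ of degree $0$ in $x_k$ and degree $2$ in $x_{k+1}$ give $\bs_kC_{\eps'}=C_\eps\bs_k$. By lemma \ref{straight}(a) and \eqref{absorb},
\[
\Pi_\mu C_\eps F_{\mu-\eps}=\Pi_\mu C_\eps\bs_kF_{\mu-\eps'}=\Pi_\mu\bs_kC_{\eps'}F_{\mu-\eps'}=t\,\Pi_\mu C_{\eps'}F_{\mu-\eps'}.
\]
So within each block of equal parts of $\mu$ we can move the ones of $\eps$ to the end, at the cost of a factor $t$ for each inversion. After this, $\la=\mu-\eps$ is weakly decreasing. If $\la_m=-1$, then $F_\la=0$, because $DF$ contains no negative powers of $x_m$. Otherwise $\la$ is a partition. Summing the powers of $t$ over all $\eps$ that lead to it gives the $t$-binomial coefficients in \eqref{pierirule}.
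\end{proof}

\subsection{Extending the model by two colors}\label{extra}
A normalized column of capacity one has unbounded degree in each $x_k$, so proposition \ref{pieri} does not apply to it directly. We factor its Taylor coefficients into operators to which the proposition does apply. The proof in \cite{M23} also adds a color, but uses it in a different way.

Identify the state $\mathbf e_c$ with the color $c$. View a vertex as a map from the word (bottom, left) to the word (right, top). By \eqref{numerators}, the normalized vertex of capacity one is then $R(ax)$, where
\begin{equation}\label{Rmatrix}
R(z)=\sigma+\frac{(1-t)z}{1-z}\,Id.
\end{equation}
In a term that exchanges the two letters we say that the lines \emph{cross}. In a term that keeps them we say that the lines \emph{turn}. Formula \eqref{Rmatrix} makes sense for the whole alphabet $\{0,\ldots,N+1\}$. Define operators $V_{c\to d}(a)$ on $W$ by
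\[
R_m(ax_m)\cdots R_1(ax_1)\,(c\otimes w)=\sum_d V_{c\to d}(a)w\otimes d .
\]
For colors and words in $\{1,\ldots,N\}$ this is $\wC^{a,-ta}_{\mathbf e_c\to\mathbf e_d}$ with $a\geq 0$. The Hecke relations give the Yang-Baxter equation
\[
R_k(y)R_{k+1}(yz)R_k(z)=R_{k+1}(z)R_k(yz)R_{k+1}(y).
\]
Take $y=x_{k+1}/x_k$ and $z=ax_k$, and note that $B_k=(x_k-x_{k+1})R_k(y)$. It follows that $V_{c\to d}(a)$ is an intertwiner for every $a$. In particular $H_{c\to d}:=V_{c\to d}(0)$ is a constant intertwiner with non-negative entries.

For the rest of this subsection let $t>0$, and write $\infty$ for the letter $N+1$. If a word contains no $\infty$ and exactly one $0$, in position $k$, let $\Omega$ replace this $0$ by $\infty$ and multiply by $t^{1-k}x_k$. On all other words put $\Omega=0$. This is a version of the rotation in the affine Hecke algebra.

\begin{lemma}\label{rotation}
The operator $\Omega$ is an intertwiner.
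\end{lemma}

\begin{proof}
The relation with $B_k$ is clear unless the letter $0$ is in position $k$ or $k+1$. After removing the common factor $t^{1-k}$ we may take $k=1$, $m=2$. For $c<d$ we have
\[
B_1(cd)=t(x_1-x_2)(dc)+(1-t)x_1(cd),\qquad B_1(dc)=(x_1-x_2)(cd)+(1-t)x_2(dc).
\]
So for $1\le c\le N$ both $B_1\Omega$ and $(s_1\Omega)B_1$ act by
\begin{align*}
(0c)&\mapsto x_1(x_1-x_2)(c\infty)+(1-t)x_1x_2(\infty c),\\
(c0)&\mapsto x_2(x_1-x_2)(\infty c)+t^{-1}(1-t)x_1x_2(c\infty).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{factor}
Let $1\le c,d\le N$ and $r\ge1$. On words in $\{1,\ldots,N\}$ we have
\begin{equation}\label{factorization}
[a^r]V_{c\to d}(a)=(1-t)^{-r}\,H_{c\to\infty}\,\Omega\,\big(H_{0\to\infty}\,\Omega\big)^{r-1}H_{0\to d}.
\end{equation}
Consequently the coefficient of every power of $a$ in $\wC^{a,-ta}_{\mathbf e_c\to\mathbf e_d}$ is a positive intertwiner.
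\end{proposition}

\begin{proof}
Expand $R(z)=\sigma+(1-t)(z+z^2+\cdots)Id$. The left side of \eqref{factorization} becomes a sum over $m\geq k_1\ge\cdots\ge k_r\geq 1$. The corresponding term is $(1-t)^px_{k_1}\cdots x_{k_r}$, where $p$ is the number of distinct $k_i$, times the column that has the vertex $Id$ in the rows $k_i$ and the vertex $\sigma$ in all other rows.

Now apply the factors on the right side in order. In $H_{0\to d}$ the vertical color $0$ crosses the first $k_1-1$ rows without changing them and turns in some row $k_1$. This has weight $t^{k_1-1}(1-t)$. The color that entered row $k_1$ goes up, and $\sigma$ is applied in all higher rows. This is the part of the above column that lies over row $k_1$. Then $\Omega$ cancels $t^{k_1-1}$, contributes $x_{k_1}$, and leaves $\infty$ in row $k_1$.

Suppose that $\infty$ is in row $k_i$ and the lower rows are still unchanged. In $H_{0\to\infty}$ the vertical line must pick up this $\infty$. So it turns in row $k_i$, with weight $1-t$, and then crosses the higher rows with weight $1$, changing nothing. It leaves its color $0$ in some row $k_{i+1}\le k_i$, after crossing the lower rows with weight $t^{k_{i+1}-1}$. If $k_{i+1}<k_i$, this is a second turn, with another factor $1-t$. In that case the color that entered row $k_{i+1}$ goes up, $\sigma$ is applied in the rows strictly between, and the resulting vertical color is left in row $k_i$. This is the part of the column between rows $k_{i+1}$ and $k_i$. In both cases the next $\Omega$ replaces $t^{k_{i+1}-1}$ by $x_{k_{i+1}}$.

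Finally, $H_{c\to\infty}$ applies $\sigma$ in the rows below $k_r$ and turns in row $k_r$ with weight $1-t$. We have obtained the same column as on the left side. The turns in the rows $k_i$ contribute $1-t$ to the power $1+(r-1)+(p-1)+1=r+p$. This proves \eqref{factorization}.

By lemma \ref{rotation} and proposition \ref{pieri}, each factor in \eqref{factorization} is positive. So is the constant term $H_{c\to d}$.
\end{proof}

\subsection{Fusion}
To pass to other spins we use the following form of the fusion procedure of \cite{KRS}, \cite{CP}.

\begin{lemma}\label{fusion}
For any $a,b,b'$ and any states $I',I'',K$,
\[
C^{a,b'}_{I'+I''\to K}=\sum_{K'+K''=K}C^{-b,b'}_{I''\to K''}\,C^{a,b}_{I'\to K'}.
\]
\end{lemma}

\begin{proof}
Consider one row of the two columns on the right side, with horizontal colors $i,j,j'$ from left to right. Fix $i$ and $k<N$, and let $h_k'$, $h_k''$ be the partial sums of $I'$, $I''$. By \eqref{weights}, the total weight of $j\le k$ at the first vertex is $(1-\eta_k)/(1+bx)$, where $\eta_k=t^{h'_k}(ax)^{\mathbf 1_{i\le k}}$. So the weighted sum of $(-bx)^{\mathbf 1_{j\le k}}$ over all $j$ equals $\eta_k$. Given $j$, the total weight of $j'\le k$ at the second vertex is $(1-t^{h_k''}(-bx)^{\mathbf 1_{j\le k}})/(1+b'x)$. Summing over $j$, the total weight of $j'\le k$ is
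\[
\frac{1-t^{h'_k+h''_k}(ax)^{\mathbf 1_{i\le k}}}{1+b'x}.
\]
Hence $j'$ has the same weight as at a single vertex with parameters $a,b'$ and state $I'+I''$. The two top states add up to $I'+I''+\mathbf e_i-\mathbf e_{j'}$. The lemma follows by induction on the number of rows.
\end{proof}

Let $|I|\le J<\infty$ and write $I=\mathbf e_{c_1}+\cdots+\mathbf e_{c_J}$. Iterating the lemma gives
\begin{equation}\label{fused}
C^{a,-t^Ja}_{I\to K}=\sum_{\mathbf e_{d_1}+\cdots+\mathbf e_{d_J}=K}
C^{t^{J-1}a,\,-t^Ja}_{\mathbf e_{c_J}\to\mathbf e_{d_J}}\cdots C^{ta,\,-t^2a}_{\mathbf e_{c_2}\to\mathbf e_{d_2}}\,C^{a,\,-ta}_{\mathbf e_{c_1}\to\mathbf e_{d_1}}.
\end{equation}

\begin{corollary}\label{RLL}
Every $C^{a,b}_{I\to K}$ is an intertwiner, and the operators $T_k$ commute.
\end{corollary}

\begin{proof}
Each factor in \eqref{fused} is a column of capacity one, and so differs from some $V_{c\to d}$ by a symmetric scalar factor. This proves the first claim for $b=-t^Ja$ and all large $J$. After multiplication by $\prod_k(1+bx_k)$, the claim is a polynomial identity in $a,b,t$. For $a\ne0$ and $0<t<1$ it holds for infinitely many $b$, so it holds identically. Therefore \eqref{bycolumns} is symmetric in $x_1,\ldots,x_m$, and the case $m=2$ gives the second claim.
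\end{proof}

\section{Proof of the main result}\label{proof}

\begin{proof}[Proof of theorem \ref{main}]
Take $m\ge\ell(\la)$. By \eqref{cauchy} and \eqref{bycolumns},
\begin{equation}\label{final}
\me{\mathbf K}{\Theta(Q_\la)}{\mathbf I}=\Sigma\,[x^\la]\,D\;\wC^{a_n,b_n}_{I^n\to K^n}\cdots\wC^{a_1,b_1}_{I^1\to K^1}(11\cdots1).
\end{equation}
Expand each $\wC$ in its natural parameters. The coefficient of a monomial of degree $r$ is a homogeneous polynomial of degree $r$ in the $x_k$, and it depends polynomially on $t$. So \eqref{final} is a polynomial in the natural parameters, and by continuity we may assume $t>0$. The vector $(11\cdots1)$ is positive. It therefore suffices to show that all coefficients of each $\wC$ are positive intertwiners. They are intertwiners by corollary \ref{RLL}.

\emph{Type {\rm(A)}.} Since
\[
\frac{1-t^Jax}{1-ax}=\prod_{i=1}^{J}\frac{1-t^iax}{1-t^{i-1}ax},
\]
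identity \eqref{fused} also holds with $\wC$ in place of $C$. Proposition \ref{factor} applies to each factor.

\emph{Type {\rm(B)}.} Lemma \ref{fusion} gives
\[
\wC^{a,b}_{I\to K}=\sum_{K'+K''=K}\wC^{0,b}_{0\to K''}\,\wC^{a,0}_{I\to K'}.
\]
The coefficient of $a^r$ in $\wC^{a,0}_{I\to K'}$ is the limit, as $J\to\infty$, of the coefficient of $a^r$ in $\wC^{a,-t^Ja}_{I\to K'}$. So it is positive by type (A). The vertex weights of $\wC^{0,b}$ are the expressions \eqref{numerators} with $a=0$. They are polynomials in $b$ and $x$ with non-negative coefficients, of degree at most one in $x$. So proposition \ref{pieri} applies to the coefficient of each power of $b$.

\emph{Type {\rm(C)}.} Let $y=-a$ and $z=a+b$ be the natural parameters, and let $h=|I|$. The vertex weights of $\wC^{a,b}$ for $(i,j)=(1,1),(1,2),(2,1),(2,2)$ are
\[
1+t^hyx,\qquad \big(z+(1-t^h)y\big)x,\qquad 1-t^h,\qquad t^h+(y+z)x.
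\]
They have non-negative coefficients and degree at most one in $x$. So proposition \ref{pieri} applies to the coefficient of each monomial in $y,z$.
\end{proof}

\begin{remark}
The left boundary entered the proof only through the positivity of $(11\cdots1)$, and $(cc\cdots c)$ is positive for every color $c$. So the normalized partition function with any one color entering all rows, a free right boundary, and arbitrary top and bottom states is a non-negative combination of the $P_\la(x_1,\ldots,x_m)$.
\end{remark}

\begin{proof}[Proof of theorem \ref{optimal}]
One direction is theorem \ref{main}. For the other, the constant term of $f$ is seen by setting all $a_l=0$. Fix a nonempty partition $\la$, and take $m=n=|\la|$ and $N=\la_1+1$. It is enough to find $\mathbf I,\mathbf K$ such that
\begin{equation}\label{isolate}
[a_1\cdots a_n]\,\me{\mathbf K}{\Theta(Q_\mu)}{\mathbf I}
\end{equation}
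is positive for $\mu=\la$ and zero for all other $\mu$. By homogeneity only $|\mu|=n$ matters.

Split the columns, from left to right, into groups of sizes $\la_1',\la_2',\ldots$. Give each column of group $r$ the color $r+1$ at the bottom and the color $r$ at the top. The contribution of this group is the intertwiner
\[
G_r=\big([a^1]V_{r+1\to r}(a)\big)^{\la_r'},
\]
which we restrict to words in $\{1,\ldots,r+1\}$.

In each column of the group, exactly one row $k$ uses the term $(1-t)x_k\,Id$ of \eqref{Rmatrix}. Call this row marked. Below it nothing changes, since the vertical color $r+1$ is maximal. The marked row receives the color $r+1$. Its former color goes up, and from there the vertical color increases weakly and ends at $r$. So the marked row did not have color $r+1$ before, and no row loses color $r+1$. Hence no row is marked twice within the group, and $G_r$ has degree at most one in each variable.

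Suppose in addition that the incoming word has colors $r$ or $r+1$ in rows $1,\ldots,p$, and colors less than $r$ in the other rows. The top color can then be $r$ only if the marked row is one of the first $p$. That row changes from $r$ to $r+1$, and all other rows keep their colors.

Let $\la^{(r)}$ be the partition with parts $\min(\la_k,r)$, and let $w^{(r)}$ be the word with letters $\la^{(r)}_k+1$. Put $F^{(r)}=G_r\cdots G_1(11\cdots1)$. We claim that $F^{(r)}_\mu$ is a positive multiple of $w^{(r)}$ for $\mu=\la^{(r)}$, and is zero for all other partitions $\mu$.

This is clear for $r=0$. Assume it for $r-1$ and apply \eqref{pierirule}. It shows that $F^{(r)}_\mu$ vanishes unless $\eps=\mu-\la^{(r-1)}$ lies in $\{0,1\}^m$, in which case it is a positive multiple of $\Pi_\mu(G_r)_\eps w^{(r-1)}$. The previous paragraph applies with $p=\la'_{r-1}$, or with $p=m$ if $r=1$. So this vector vanishes unless $\eps$ has $\la_r'$ ones, all in the first $p$ rows. Since $\la^{(r-1)}$ is constant on these rows and $\mu$ is a partition, we must have $\mu=\la^{(r)}$. In that case $(G_r)_\eps w^{(r-1)}$ is a multiple of $w^{(r)}$. Marking the rows $1,2,\ldots,\la_r'$ in this order shows that the multiple is at least $(1-t)^{\la'_r}$. Finally, $\Pi_\mu$ fixes $w^{(r)}$, and the claim follows.

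By \eqref{final}, the number \eqref{isolate} equals $\Sigma F^{(\la_1)}_\mu$. This proves the theorem.
\end{proof}

\begin{thebibliography}{KMMO}

\bibitem[AB]{AB} A.~Aggarwal, A.~Borodin, \emph{Colored line ensembles for stochastic vertex models}, arXiv:2402.06868.

\bibitem[BDHT]{BDHT} A.~Bhattacharya, Z.~Dai, Q.~Hou, E.~Tong, \emph{Changing parameters in Hall-Littlewood functions}, arXiv:2610.41155.

\bibitem[BBW]{BBW} A.~Borodin, A.~Bufetov, M.~Wheeler, \emph{Between the stochastic six vertex model and Hall-Littlewood processes}, arXiv:1611.09486.

\bibitem[BP]{BP} A.~Borodin, L.~Petrov, \emph{Higher spin six vertex model and symmetric rational functions}, Selecta Math. 24 (2018).

\bibitem[BW]{BW} A.~Borodin, M.~Wheeler, \emph{Coloured stochastic vertex models and their spectral theory}, arXiv:1808.01866.

\bibitem[BM]{BM} A.~Bufetov, K.~Matveev, \emph{Hall-Littlewood RSK field}, Selecta Math. 24 (2018), arXiv:1705.07169.

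\bibitem[CGW]{CGW} L.~Cantini, J.~de Gier, M.~Wheeler, \emph{Matrix product formula for Macdonald polynomials}, J. Phys. A 48 (2015), arXiv:1505.00287.

\bibitem[CP]{CP} I.~Corwin, L.~Petrov, \emph{Stochastic higher spin vertex models on the line}, Comm. Math. Phys. 343 (2016).

\bibitem[DJL]{DJL} J.~Du, E.~Y.~Jin, X.~Lin, \emph{Positivity for a $t$-analogue of refined Littlewood-Richardson rules}, arXiv:2610.35708.

\bibitem[GWZ]{GWZ} A.~Gunna, M.~Wheeler, P.~Zinn-Justin, \emph{Inhomogeneous $q$-Whittaker polynomials I: duality and expansions}, arXiv:2512.04468.

\bibitem[GR]{GR} W.~Guo, A.~Ram, \emph{Comparing formulas for type $GL_n$ Macdonald polynomials}, Algebr. Comb. 5 (2022).

\bibitem[KRS]{KRS} P.~Kulish, N.~Reshetikhin, E.~Sklyanin, \emph{Yang-Baxter equation and representation theory: I}, Lett. Math. Phys. 5 (1981).

\bibitem[KMMO]{KMMO} A.~Kuniba, V.~Mangazeev, S.~Maruyama, M.~Okado, \emph{Stochastic $R$ matrix for $U_q(A_n^{(1)})$}, Nuclear Phys. B 913 (2016).

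\bibitem[Mac95]{Mac95} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mac03]{Mac03} I.~G.~Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.

\bibitem[M19]{M19} K.~Matveev, \emph{Macdonald-positive specializations of the algebra of symmetric functions: proof of the Kerov conjecture}, Ann. of Math. 189 (2019).

\bibitem[M23]{M23} K.~Matveev, \emph{Stochastic six-vertex models, Hall-Littlewood positivity and $t$-deformed Schensted insertions}, arXiv:2301.09260.

\bibitem[OP]{OP} D.~Orr, L.~Petrov, \emph{Stochastic higher spin six vertex model and $q$-TASEPs}, arXiv:1610.10080.

\bibitem[RY]{RY} A.~Ram, M.~Yip, \emph{A combinatorial formula for Macdonald polynomials}, Adv. Math. 226 (2011), arXiv:0803.1146.

\bibitem[Y]{Y} M.~Yip, \emph{A Littlewood-Richardson rule for Macdonald polynomials}, arXiv:1010.0722.

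\end{thebibliography}

\end{document}
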